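\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\HMB}{\mathrm{HMB}}

\title{\bf Median Bias and the Exact Coverage of Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the largest possible probability that the convex hull of independent estimators in $\R^d$ misses its target, given only the median biases of their projections or, equivalently, their Tukey depths at the target. The answer is an explicit formula for every dimension and every number of estimators, and it assumes no symmetry, continuity or common distribution. It gives the exact calibration of convex hull confidence regions, and it contains the colourful simplicial depth theorem as a special case.
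\end{abstract}

\section{Introduction}
Confidence statements are usually derived from an approximation to the whole distribution of an estimator. For a scalar parameter much less is needed. \citet{kbw2023} showed that honest inference is governed by median bias alone. A coin toss between the endpoints of a confidence interval gives an estimator with small median bias, and the range of independent copies of such an estimator is again a confidence interval. The second step is the HulC method of \citet{kbw2024}. It rests on the fact that $B$ independent estimators, each with median bias at most $\Delta$, satisfy
\begin{equation}\label{eq:scalar}
\PP\Big(\theta\notin\big[\min_j\widehat\theta_j,\ \max_j\widehat\theta_j\big]\Big)\le\Big(\frac12+\Delta\Big)^B+\Big(\frac12-\Delta\Big)^B .
\end{equation}
This bound is attained, so it determines how many estimators are needed.

For a vector parameter, the counterpart of the range is the convex hull. It is affine equivariant, and it covers $\theta$ precisely when the ranges of all linear contrasts cover simultaneously. For estimators that are symmetric about $\theta$ and in general position, its coverage is given by the formula of \citet{wendel1962}. For a common continuous distribution, \citet{ww2001} proved that symmetry is the \emph{best} case. Validity depends on the worst case. \citet{kbw2024} treat the convex hull under symmetry and otherwise use the larger rectangular hull, which is studied further by \citet{jain2023}.

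Several literatures give partial information about the worst case. Let $a=1/2-\Delta$, where $\Delta$ bounds the median bias of every projection. Then $a$ is a lower bound on the Tukey depth of $\theta$. For identically distributed vectors, \citet{hlo2023} showed that $B\ge 3d/a$ gives coverage at least $1-2^{-d}$, and their inequality remains the standard tool \citep{hayakawa2026,jia2026,pafis2026}. A better bound is implicit in other work. Given one of the vectors, the hull misses $\theta$ when a system of $B-1$ random linear inequalities in $d-1$ unknowns is feasible. Results on random convex programs \citep{campi2008,calafiore2010} then give
\begin{equation}\label{eq:conditioning}
\PP\big(\theta\notin\conv\{\widehat\theta_1,\ldots,\widehat\theta_B\}\big)\le\PP\big(\Bin(B-1,a)\le d-1\big),
\end{equation}
and the colourful fractional Helly theorem of \citet{bgt2021} removes the need for a common distribution. This bound is not sharp: at $d=1$ it does not recover \eqref{eq:scalar}. Two finer results concern $B=d+1$. \citet{wagner2003} bounded simplicial depth by Tukey depth, using $h$-functions and the generalized lower bound theorem for polytopes. That method should extend to larger $B$, but it needs a common distribution. For different distributions, each uniform on the vertices of a simplex around $\theta$, the problem is the colourful simplicial depth conjecture of \citet{deza2006}. It was proved by \citet{sarrabezolles2015} after partial results such as that of \citet{bm2007}.

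What, then, is the exact analogue of \eqref{eq:scalar} in $\R^d$? To our knowledge this has remained open, even for $B=d+1$ estimators with different distributions. We answer it for all $B$, all $d$ and arbitrary unequal median biases. From \citet{kbw2023} we take the principle that everything about an estimator can be discarded except the probabilities of falling on either side of the target. In our proof these probabilities become the dimensions of certain spaces of polynomials, and coverage is bounded below by a rank. Counting faces by multilinear algebra goes back to \citet{kalai1984} and is also the method of \citet{bgt2021}. The step that makes the count exact adapts the characteristic two anisotropy argument of \citet{pp2020}; see also \citet{app2021}. The estimators are assumed independent throughout.

\section{Definitions and Main Result}
Let $\widehat\theta$ be a random vector in $\R^d$ and let $\theta\in\R^d$ be its target.

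\begin{definition}
The \textbf{halfspace median bias} of $\widehat\theta$ for $\theta$ is
\[
\HMB_\theta(\widehat\theta)=\Big(\frac12-\inf_{p\ne0}\PP\big(p^\top\widehat\theta\ge p^\top\theta\big)\Big)_+ .
\]
\end{definition}

The infimum is the Tukey depth of $\theta$ under the law of $\widehat\theta$. Since both $p$ and $-p$ occur in it, $\HMB_\theta(\widehat\theta)$ is the supremum over $p$ of the ordinary median bias of $p^\top\widehat\theta$ for $p^\top\theta$. It can therefore be controlled one direction at a time.

\begin{definition}
For $a_1,\ldots,a_B\in[0,1/2]$, the \textbf{miscoverage polynomial} is
\[
\Psi_d(a_1,\ldots,a_B)=\sum_{\substack{S\subseteq\{1,\ldots,B\}\\ |S|<d}}\ \prod_{j\in S}a_j\prod_{j\notin S}(1-a_j)\;+\;\binom{B-1}{d-1}\prod_{j=1}^Ba_j .
\]
When every $a_j$ equals $a$, we write it as
\[
\Psi_{B,d}(a)=\PP\big(\Bin(B,a)\le d-1\big)+\binom{B-1}{d-1}a^B .
\]
\end{definition}

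Our main result, whose proof occupies Section~\ref{sec:proof}, identifies this polynomial as the worst case.

\begin{thm}\label{thm:main}
Let $B,d\ge1$, let $\Delta_1,\ldots,\Delta_B\in[0,1/2]$, and put $a_j=1/2-\Delta_j$. If $\widehat\theta_1,\ldots,\widehat\theta_B$ are independent random vectors in $\R^d$ with $\HMB_\theta(\widehat\theta_j)\le\Delta_j$ for all $j$, then
\begin{equation}\label{eq:main}
\PP\big(\theta\notin\conv\{\widehat\theta_1,\ldots,\widehat\theta_B\}\big)\le\Psi_d(a_1,\ldots,a_B).
\end{equation}
The bound is attained. Equality holds if, for a fixed vector $e\neq0$, each $\widehat\theta_j-\theta$ is standard Gaussian with probability $2a_j$ and equals $e$ otherwise.
\end{thm}

The distributions may have atoms and may be supported on subspaces. Four special cases connect the theorem with earlier work.
\begin{enumerate}
\item For $d=1$ the bound is $\prod_j(1-a_j)+\prod_ja_j$, which gives \eqref{eq:scalar}.
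\item If every $\Delta_j=0$, the bound is Wendel's value $2^{1-B}\sum_{i<d}\binom{B-1}{i}$.
\item For $B=d+1$, the random simplex covers $\theta$ with probability at least
\[
\sum_{i=1}^{d+1}\prod_{j\ne i}a_j-2d\prod_{j=1}^{d+1}a_j .
\]
For a common distribution this is the bound $(d+1-2da)a^d$ of \citet{wagner2003}. By comparison, \eqref{eq:conditioning} guarantees only $a^d$.
\item Take $d+1$ sets of $d+1$ points, each having the origin in its convex hull, and let $\widehat\theta_j$ be uniform on the $j$th set. With $a_j=1/(d+1)$, the previous case shows that at least $d^2+1$ of the simplices with one vertex from each set contain the origin. This is the theorem of \citet{sarrabezolles2015}. More generally, if the $j$th set has $n_j$ points, at least $k_j\le n_j/2$ of them in every closed halfspace through the origin, then the number of such simplices is at least $\sum_in_i\prod_{j\ne i}k_j-2d\prod_jk_j$.
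\end{enumerate}

\paragraph{Honest confidence regions.}
For $\gamma\in(0,1)$ and $a\in(0,1/2]$, let $B_d(\gamma,a)$ be the least $B$ with $\Psi_{B,d}(a)\le\gamma$. The two constructions of \citet{kbw2023} now carry over to convex regions.

\begin{cor}\label{cor:honest}
Let $\mathcal P$ be a set of distributions of the data and let $\theta:\mathcal P\to\R^d$.
\begin{enumerate}
\item Put $B=B_d(\gamma,a)$. Suppose that $B$ independent batches yield estimators whose halfspace median biases are at most $1/2-a+s$ under every $P\in\mathcal P$, where $s\ge0$. Then their convex hull has miscoverage at most $\gamma(1+2s)^B$, uniformly over $\mathcal P$. For $s=0$, no smaller number of batches guarantees level $\gamma$ for all such estimators.
\item Suppose that a random polytope with $M$ vertices has miscoverage at most $\gamma$, uniformly over $\mathcal P$. Then a uniformly chosen vertex has halfspace median bias at most $(1/2-(1-\gamma)/M)_+$ under every $P\in\mathcal P$.
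\end{enumerate}
\end{cor}

The batches may differ in size and distribution, and each may use a different estimator. For example, when $d=2$ and $\gamma=0.05$, nine batches are needed for $\Delta=0$ and ten for $\Delta=0.1$. In the latter case \eqref{eq:conditioning} asks for eleven.

\paragraph{The number of batches.}
For $B\ge d$, conditioning on the last Bernoulli trial gives
\begin{equation}\label{eq:gap}
\Psi_{B,d}(a)=\PP\big(\Bin(B-1,a)\le d-1\big)-\binom{B-1}{d-1}a^d\big\{(1-a)^{B-d}-a^{B-d}\big\}.
\end{equation}
So Theorem~\ref{thm:main} strictly improves \eqref{eq:conditioning} whenever $B>d$ and $0<a<1/2$.

\begin{cor}\label{cor:batches}
Let $a\in(0,1/2]$, $\gamma\in(0,1/2]$ and $L=\log(1/\gamma)$. Then
\[
\frac{d-1}{a}<B_d(\gamma,a)\le1+\Big\lceil\frac{d+\sqrt{2dL}+2L}{a}\Big\rceil
\qquad\mbox{and}\qquad B_d(1/2,a)\le1+\Big\lceil\frac da\Big\rceil .
\]
Moreover, take an infinite sequence of independent estimators with halfspace median bias at most $1/2-a$, and let $N$ be the least $B$ for which the hull of the first $B$ contains $\theta$. Then
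\[
\mathbb E N\le\frac da+\Big(\frac a{1-a}\Big)^d,
\]
and equality is attained.
\end{cor}

In particular, the constant $3$ in the threshold $3d/a$ of \citet{hlo2023} can be replaced by $1$ as $d\to\infty$, and by nothing smaller. This first-order statement can also be obtained from \eqref{eq:conditioning}; the exact values cannot. Note that the median bias need not shrink as $d$ grows. Any fixed bound below $1/2$ gives an honest region from $O(d+\log(1/\gamma))$ batches.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first prove a counting version for finite sets. The tuples whose hull contains the origin are at least as numerous as the dimension of any space of functions that restricts injectively to them. We exhibit a large space of functions and bound the kernel of the restriction.

\subsection{Intermediate Lemmas}
A finite family of vectors in $\R^d$ is in \emph{general position} if every subfamily with at most $d$ members is linearly independent. A finite set $E$ is \emph{$k$-deep} if every open halfspace $\{x:p^\top x>0\}$, $p\ne0$, contains at least $k$ of its points. This forces $|E|\ge2k$.

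Below, $\F$ is a field of characteristic two. For $\F$-valued functions on a finite set we write $\langle f,g\rangle=\sum_xf(x)g(x)$, and $Z^\perp$ is the orthogonal space of $Z$ under this pairing. We identify $\bigotimes_j\F^{E_j}$ with the functions on $\prod_jE_j$. For $v\in\R^d$, define $\eta_v(x_1,\ldots,x_d)\in\F$ to be $1$ if $x_1,\ldots,x_d$ are linearly independent and $v$ is a positive combination of them, and $0$ otherwise. This function is symmetric and vanishes when an argument is repeated.

The first lemma is a standard parity fact, related to the octahedron lemma used in work on colourful depth \citep{deza2006,bm2007}.

\begin{lemma}\label{lem:parity}
Let $A$ be a finite set that, together with $v$, is in general position.
\begin{enumerate}
\item For distinct $x_0,\ldots,x_d\in A$,
\[
\sum_{i=0}^d\eta_v\big((x_l)_{l\ne i}\big)=\mathbf 1\big\{0\in\conv\{x_0,\ldots,x_d\}\big\}\quad\mbox{in }\F .
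\]
\item Extend $\eta_v$ multilinearly to $(\F^A)^d$. If each of $b_1,\ldots,b_d\in\F^A$ has coordinate sum zero, and all their supports lie in one open halfspace $\{x:p^\top x>0\}$, then $\eta_v(b_1,\ldots,b_d)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a relation $\sum_i\rho_ix_i=0$, unique up to scale, and every $\rho_i$ is nonzero. The origin is in the hull exactly when all $\rho_i$ have the same sign. The solutions of $\sum_i\lambda_ix_i=v$ form a line with direction $\rho$, and by general position no point of this line has two zero coordinates. Hence the sum in (1) counts the endpoints of the intersection of the line with the nonnegative orthant. If the $\rho_i$ have the same sign, the intersection is a ray. Otherwise it is empty or a segment with two distinct endpoints. This proves (1).

For (2), let $x_0,\ldots,x_d\in A$ lie in the halfspace. If they are distinct, the sum in (1) is zero. It is also zero if two of them coincide, since then two terms cancel and the rest vanish. Fixing $x_0$, we conclude that on the halfspace $\eta_v(x_1,\ldots,x_d)$ is a sum of $d$ functions, the $i$th of which does not depend on $x_i$. That function is annihilated by $b_i$.
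\end{proof}

The next lemma is where the median bias enters. Depth lets us recover the value of a function at any point from its values in any prescribed halfspace.

\begin{lemma}\label{lem:duality}
Let $E_1,\ldots,E_d$ be disjoint finite sets whose union, together with $v$, is in general position, and let $E_j$ be $k_j$-deep. Let $Z_j\subseteq\F^{E_j}$ be a subspace in which only the zero function vanishes at $k_j$ or more points, and put $Y_j=Z_j^\perp$. If $u\in\bigotimes_jZ_j$ satisfies $\langle\eta_vu,c\rangle=0$ for all $c\in\bigotimes_jY_j$, then $u=0$.
\end{lemma}

\begin{proof}
If some $k_j=0$, then $Z_j=\{0\}$ and there is nothing to prove. Otherwise fix $w=(w_1,\ldots,w_d)\in\prod_jE_j$. It is enough to find $c\in\bigotimes_jY_j$ such that
\begin{equation}\label{eq:reproduce}
\langle\eta_vu,c\rangle=u(w)\qquad\mbox{for all }u\in\textstyle\bigotimes_jZ_j .
\end{equation}

\emph{A triangulation.} The $k_j$th largest value of $p^\top x/\|x\|$ over $x\in E_j$ is a continuous positive function of the unit vector $p$. So there is $\varepsilon\in(0,1)$ such that, for every unit $p$ and every $j$, at least $k_j$ points of $E_j$ satisfy $p^\top x>\varepsilon\|x\|$. Choose a simplicial polytope inscribed in the unit sphere, with the origin in its interior and all facets of diameter less than $\varepsilon$. Choose its vertices generically, so that the set $A$ consisting of the vertices and of $\bigcup_jE_j$ is in general position together with $v$. For $d=1$ the polytope is $[-1,1]$.

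Order the vertices. We use simplicial cochains on the boundary of the polytope, with values in tensor powers of $\F^A$. The coboundary is $\delta$, and the cup product of an $r$-cochain and an $s$-cochain is
\[
(\phi\smile\psi)(p_0,\ldots,p_{r+s})=\phi(p_0,\ldots,p_r)\otimes\psi(p_r,\ldots,p_{r+s}).
\]
We have $\delta\delta=0$ and $\delta(\phi\smile\psi)=\delta\phi\smile\psi+\phi\smile\delta\psi$. For a $(d-1)$-cochain $\phi$, let $\int\phi$ be its sum over the facets. Each $(d-2)$-face lies in two facets, so $\int\delta\psi=0$.

\emph{A degree formula.} Call a $0$-cochain $b$ \emph{adapted with mass $s$} if, at every vertex $p$, the vector $b(p)\in\F^A$ has coordinate sum $s$ and is supported on $\{x:p^\top x>\varepsilon\|x\|\}$. On any one facet, the supports of the values of all adapted cochains lie in the halfspace $\{x:q^\top x>0\}$, where $q$ is any vertex of that facet. We claim that if $b_j$ is adapted with mass $s_j$, then
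\begin{equation}\label{eq:degree}
I(b_1,\ldots,b_d):=\eta_v\Big(\int b_1\smile\delta b_2\smile\cdots\smile\delta b_d\Big)=s_1\cdots s_d .
\end{equation}
The values of each $\delta b_j$ have coordinate sum zero. If $s_1=0$, then every facet contributes zero by Lemma~\ref{lem:parity}(2). If $s_j=0$ for some $j\ge2$, apply $\int\delta=0$ to $b_1\smile\delta b_2\smile\cdots\smile\delta b_{j-1}\smile b_j\smile\delta b_{j+1}\smile\cdots\smile\delta b_d$. This gives
\[
I(b_1,\ldots,b_d)=\eta_v\Big(\int\delta b_1\smile\cdots\smile\delta b_{j-1}\smile b_j\smile\delta b_{j+1}\smile\cdots\smile\delta b_d\Big),
\]
which is zero for the same reason.

Now let $g(p)$ be the indicator of the vertex $p$. Then $g$ is adapted with mass $1$, and $b_j-s_jg$ is adapted with mass $0$. By multilinearity, $I(b_1,\ldots,b_d)=s_1\cdots s_d\,I(g,\ldots,g)$. A facet with vertices $p_1<\cdots<p_d$ contributes to $I(g,\ldots,g)$ the amount
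\[
\eta_v\big(g(p_1),\,g(p_1)+g(p_2),\,\ldots,\,g(p_{d-1})+g(p_d)\big)=\eta_v(p_1,\ldots,p_d),
\]
because every other term of the expansion has a repeated argument. The vector $v$ lies in the cone over exactly one facet. Hence $I(g,\ldots,g)=1$, which proves \eqref{eq:degree}.

\emph{Construction of $c$.} For each vertex $p$, a function in $Z_j$ is determined by its values on $\{x\in E_j:p^\top x>\varepsilon\|x\|\}$, as this set has at least $k_j$ points. So there is $h_j(p)\in\F^{E_j}$, supported on this set, with $\langle z,h_j(p)\rangle=z(w_j)$ for all $z\in Z_j$. Put
\[
c=\int h_1\smile\delta h_2\smile\cdots\smile\delta h_d .
\]
Each $\delta h_j$ takes values in $Y_j$, so $c\in\F^{E_1}\otimes Y_2\otimes\cdots\otimes Y_d$. Pairing the first factor of $c$ with $z\in Z_1$ gives $z(w_1)\int\delta h_2\smile\cdots\smile\delta h_d$. This is zero for $d\ge2$, since the integrand is a coboundary. For $d=1$ it equals $2z(w_1)=0$. Therefore $c\in\bigotimes_jY_j$.

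Finally, let $u=z_1\otimes\cdots\otimes z_d$. The pointwise product $b_j(p)=z_jh_j(p)$ defines an adapted cochain with mass $z_j(w_j)$. By \eqref{eq:degree}, $\langle\eta_vu,c\rangle=I(b_1,\ldots,b_d)=u(w)$. Linearity in $u$ gives \eqref{eq:reproduce}.
\end{proof}

Lemma~\ref{lem:duality} tests $u$ against spaces $Y_j$ that may be much larger than the $Z_j$. For a suitable field, subspaces no larger than the $Z_j$ are enough. Here we use the idea of \citet{pp2020} that a quadratic form in characteristic two can be shown to have no nontrivial zeros by differentiating in generic parameters.

\begin{lemma}\label{lem:anisotropy}
Let $E_1,\ldots,E_B$ be disjoint nonempty finite sets whose union is in general position, and let $E_j$ be $k_j$-deep. There are a field $\F$ of characteristic two and subspaces $Z_j\subseteq\F^{E_j}$ and $C_j\subseteq Y_j:=Z_j^\perp$, with $\dim Z_j=k_j$ and $\dim C_j\le k_j$, that have the following property. Let $S$ be a set of $d$ indices, and let $v$ together with $\bigcup_{j\in S}E_j$ be in general position. If $u\in\bigotimes_{j\in S}Z_j$ and $\langle\eta_vu,c\rangle=0$ for all $c\in\bigotimes_{j\in S}C_j$, then $u=0$.
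\end{lemma}

\begin{proof}
Write $n_j=|E_j|$. Let $Q_j(t)$ be a monic polynomial of degree $2(n_j-k_j)$, where all the non-leading coefficients of $Q_1,\ldots,Q_B$ are independent indeterminates over $\F_2$. Let $\F$ be the splitting field of $\prod_jQ_j$ over the field that they generate. A generic polynomial has distinct roots, so this extension is separable. Consequently the partial derivative in each indeterminate extends to a derivation of $\F$. Every derivation of $\F$ annihilates squares.

Since $2(n_j-k_j)\ge n_j$, we can assign distinct roots $t_x$ of $Q_j$ to the points $x\in E_j$. Put $R_j(t)=\prod_{x\in E_j}(t-t_x)$ and write $Q_j=q_jR_j$, so that $\deg q_j=n_j-2k_j$. Define
\[
Z_j=\{x\mapsto f(t_x):f\in\F[t],\ \deg f<k_j\},\qquad y_{j,r}(x)=\frac{t_x^r}{R_j'(t_x)}\quad(0\le r<n_j-k_j).
\]
The space $Z_j$ has dimension $k_j$ and satisfies the hypothesis of Lemma~\ref{lem:duality}. Lagrange interpolation gives $\sum_xf(t_x)/R_j'(t_x)=0$ whenever $\deg f\le n_j-2$. Hence the linearly independent functions $y_{j,r}$ lie in $Y_j$, and by dimension they form a basis of it. Set
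\[
m_j(x)=\frac{q_j(t_x)}{R_j'(t_x)},\qquad C_j=\{m_jz:z\in Z_j\}.
\]
If $\deg f<k_j$ then $\deg(q_jf)<n_j-k_j$, so $C_j\subseteq Y_j$.

Let $\beta_{j,r}$ be the coefficient of $t^{2r+1}$ in $Q_j$. In characteristic two, $Q_j'(t)=\sum_{r<n_j-k_j}\beta_{j,r}t^{2r}$. Also $Q_j'(t_x)=q_j(t_x)R_j'(t_x)$. Dividing by $R_j'(t_x)^2$ gives
\begin{equation}\label{eq:squares}
m_j(x)=\sum_{r<n_j-k_j}\beta_{j,r}\,y_{j,r}(x)^2 .
\end{equation}

Let $u$ be as in the statement and take $c=u\cdot\bigotimes_{j\in S}m_j$, which belongs to $\bigotimes_{j\in S}C_j$. We have $\eta_v^2=\eta_v$, and squaring is additive. So \eqref{eq:squares} yields
\[
0=\langle\eta_vu,c\rangle=\sum_{(r_j)_{j\in S}}\Big(\prod_{j\in S}\beta_{j,r_j}\Big)\Big\langle\eta_vu,\ \bigotimes_{j\in S}y_{j,r_j}\Big\rangle^2 .
\]
Fix $(r_j)_{j\in S}$ and apply the derivations $\partial/\partial\beta_{j,r_j}$, $j\in S$, in turn. Only one term survives, and it shows that $\langle\eta_vu,\bigotimes_{j\in S}y_{j,r_j}\rangle=0$. Thus $\eta_vu$ is orthogonal to $\bigotimes_{j\in S}Y_j$, and Lemma~\ref{lem:duality} gives $u=0$.
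\end{proof}

We can now count.

\begin{lemma}\label{lem:count}
Let $B>d$, let $E_1,\ldots,E_B$ be as in Lemma~\ref{lem:anisotropy}, and put $n_j=|E_j|$. The proportion of tuples $(x_1,\ldots,x_B)\in\prod_jE_j$ with $0\notin\conv\{x_1,\ldots,x_B\}$ is at most $\Psi_d(k_1/n_1,\ldots,k_B/n_B)$.
\end{lemma}

\begin{proof}
Take $\F$, $Z_j$, $Y_j$ and $C_j$ from Lemma~\ref{lem:anisotropy}, and choose a complement $Z_j'$ of $Z_j$ in $\F^{E_j}$. The pairing between $Z_j'$ and $Y_j$ is perfect. Every function $f$ on $\prod_jE_j$ has a unique decomposition $f=\sum_Sf_S$ over the subsets $S$ of $\{1,\ldots,B\}$, where
\[
f_S\in\bigotimes_{j\in S}Z_j\otimes\bigotimes_{j\notin S}Z_j' .
\]
Let $\mathcal L$ be the space of functions with $f_S=0$ whenever $|S|<d$. Let $\Omega$ be the set of tuples whose hull contains the origin, and let $\mathcal K$ consist of the members of $\mathcal L$ that vanish on $\Omega$. Then
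\[
|\Omega|\ge\dim\mathcal L-\dim\mathcal K,\qquad\dim\mathcal L=\sum_{|S|\ge d}\ \prod_{j\in S}k_j\prod_{j\notin S}(n_j-k_j).
\]
So it suffices to prove
\begin{equation}\label{eq:kernel}
\dim\mathcal K\le\binom{B-1}{d-1}\prod_{j=1}^Bk_j .
\end{equation}

Fix $v$ in general position with $\bigcup_jE_j$. For $f\in\mathcal K$ and $|S|=d$, define a linear functional on $\bigotimes_{j=1}^BY_j$ by
\[
\Phi_S(c)=\sum_x\eta_v(x_S)f(x)c(x),\qquad x_S=(x_j)_{j\in S}.
\]
Only the component $f_S$ contributes to $\Phi_S$. Indeed, any other set $T$ with $|T|\ge d$ contains some $j\notin S$, and for $f_T$ the sum over $x_j$ pairs $Z_j$ with $Y_j$. These functionals have two properties.
\begin{enumerate}
\item[(i)] If $|U|=d+1$, then $\sum_{i\in U}\Phi_{U\setminus\{i\}}=0$. This follows from Lemma~\ref{lem:parity}(1), because $f(x)=0$ whenever $0\in\conv\{x_j:j\in U\}$.
\item[(ii)] Let $W_j\subseteq Y_j$, $j\notin S$, be subspaces, and suppose that $\Phi_S$ vanishes on $\bigotimes_{j\in S}C_j\otimes\bigotimes_{j\notin S}W_j$. Pairing the coordinates $j\notin S$ of $f_S$ with any $c_j\in W_j$ gives an element $u$ of $\bigotimes_{j\in S}Z_j$, and $u=0$ by Lemma~\ref{lem:anisotropy}. Therefore $\Phi_S$ vanishes on $\bigotimes_{j\in S}Y_j\otimes\bigotimes_{j\notin S}W_j$.
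\end{enumerate}

Consider the linear map that sends $f\in\mathcal K$ to the restrictions of the $\Phi_S$ with $1\in S$ to $\bigotimes_{j=1}^BC_j$. The dimension of its target is at most the right side of \eqref{eq:kernel}. We show that it is injective. Let $f$ be in its kernel, and put
\[
Y^{(r)}=Y_1\otimes\cdots\otimes Y_r\otimes C_{r+1}\otimes\cdots\otimes C_B,\qquad0\le r\le B .
\]
We prove by induction on $r=1,\ldots,B$ that every $\Phi_S$ vanishes on $Y^{(r)}$. If $r\in S$, then $\Phi_S$ vanishes on $Y^{(r-1)}$, by the choice of $f$ when $r=1$ and by the induction hypothesis otherwise. Since $C_j\subseteq Y_j$, property (ii) shows that it vanishes on $Y^{(r)}$. If $r\notin S$, then (i) with $U=S\cup\{r\}$ writes $\Phi_S$ as a sum of functionals indexed by sets that contain $r$. So it too vanishes on $Y^{(r)}$.

At $r=B$ we have $\Phi_S=0$ for all $S$. The argument for (ii), with $W_j=Y_j$, and the perfect pairing between $Z_j'$ and $Y_j$ now give $f_S=0$ whenever $|S|=d$.

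Suppose that $f\neq0$, and let $T$ be minimal under inclusion among the sets with $f_T\ne0$. Then $|T|\ge d+1$. Pair the coordinates $j\notin T$ of $f$ with vectors $c_j\in Y_j$. This annihilates every component whose index set is not contained in $T$, so by minimality only $f_T$ remains. For a suitable choice of the $c_j$ we obtain a nonzero $g\in\bigotimes_{j\in T}Z_j$. Since $f$ vanishes on $\Omega$, we have $g(x_T)=0$ whenever $0\in\conv\{x_j:j\in T\}$.

Choose $S\subset T$ with $|S|=d$, and fix the coordinates in $T\setminus S$ so that $g$ restricts to a nonzero $u\in\bigotimes_{j\in S}Z_j$. Let $x^*$ be one of the fixed points. Then $-x^*$ together with $\bigcup_{j\in S}E_j$ is in general position. If $\eta_{-x^*}(x_S)=1$, the hull of $x_S$ and $x^*$ contains the origin, so $u(x_S)=0$. Thus $\eta_{-x^*}u=0$, and Lemma~\ref{lem:anisotropy} gives $u=0$, a contradiction. Hence $f=0$, and \eqref{eq:kernel} follows.
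\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $X_j=\widehat\theta_j-\theta$ and $\pi=\PP(0\notin\conv\{X_1,\ldots,X_B\})$. The hypothesis says that $\PP(p^\top X_j\ge0)\ge a_j$ for all $p$. For $B\le d$ the right side of \eqref{eq:main} equals $1$, so in proving the inequality we assume $B>d$. We treat three successively larger classes of distributions.

\paragraph{Distributions with densities.}
Let $E_j$ consist of $n$ copies of $X_j$, with all $nB$ vectors independent. Almost surely these vectors are distinct and in general position. Fix $\varepsilon>0$ and put $k_j=\lfloor n(a_j-\varepsilon)_+\rfloor$. Every open halfspace through the origin has probability at least $a_j$ under the law of $X_j$. By the Glivenko--Cantelli theorem for halfspaces, with probability tending to one every $E_j$ is $k_j$-deep. The proportion of tuples in $\prod_jE_j$ whose hull misses the origin has expectation $\pi$. Lemma~\ref{lem:count} therefore gives
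\[
\pi\le\Psi_d(k_1/n,\ldots,k_B/n)+o(1).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:main}.

\paragraph{Distributions with no atom at the origin.}
Let $G_1,\ldots,G_B$ be $d\times d$ matrices with independent standard Gaussian entries, independent of the $X_j$, and put $X_j^\varepsilon=(I+\varepsilon G_j)X_j$. Given $X_j\neq0$, this vector is Gaussian with nonsingular covariance, so it has a density. Given $G_j$, the quantity $p^\top X_j^\varepsilon$ is a linear functional of $X_j$, so $\PP(p^\top X_j^\varepsilon\ge0)\ge a_j$. The previous case applies to the $X_j^\varepsilon$. The tuples whose hull misses the origin form an open set, and $X_j^\varepsilon\to X_j$ as $\varepsilon\to0$. Fatou's lemma gives \eqref{eq:main}.

\paragraph{Arbitrary distributions.}
Let $\tau_j=\PP(X_j=0)$. If some $\tau_j=1$, then $\pi=0$. Otherwise, conditionally on $X_j\ne0$, every closed halfspace through the origin has probability at least $a_j'=(a_j-\tau_j)_+/(1-\tau_j)$, and $a_j'\le1/2$. The hull can miss the origin only if every $X_j$ is nonzero, so
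\[
\pi\le\Psi_d(a_1',\ldots,a_B')\prod_j(1-\tau_j).
\]
Each term in the definition of $\Psi_d$ has a nonnegative coefficient and, for each $j$, exactly one factor $a_j$ or $1-a_j$. Since
\[
(1-\tau_j)a_j'\le a_j\qquad\mbox{and}\qquad(1-\tau_j)(1-a_j')=1-\max\{a_j,\tau_j\}\le1-a_j,
\]
we obtain \eqref{eq:main}.

\paragraph{Equality.}
The mixture in the statement gives probability at least $a_j$ to every closed halfspace through the origin, so it satisfies the hypothesis. By \citet{wendel1962}, the hull of $m\ge1$ independent standard Gaussian vectors misses the origin with probability $\PP(\Bin(m-1,1/2)\le d-1)$. Let $K$ be the number of $X_j$ drawn from the Gaussian component. If $K<B$, the hull is that of $e$ and $K$ Gaussian vectors. By rotation invariance, and because rescaling one point does not affect the event, $e$ may be replaced by one more Gaussian vector. The conditional probability of missing the origin is then $\PP(\Bin(K,1/2)\le d-1\mid K)$. If $K=B$, it is
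\[
\PP\big(\Bin(B-1,1/2)\le d-1\big)=\PP\big(\Bin(B,1/2)\le d-1\big)+2^{-B}\binom{B-1}{d-1}.
\]
Unconditionally, $\Bin(K,1/2)$ is distributed as a sum of independent Bernoulli variables with means $a_1,\ldots,a_B$. Also $\PP(K=B)=2^B\prod_ja_j$. Averaging over $K$ gives $\pi=\Psi_d(a_1,\ldots,a_B)$.\qed

\subsection{Proofs of the Corollaries}
\paragraph{Corollary~\ref{cor:honest}.}
Apply Theorem~\ref{thm:main} with $a_j=(a-s)_+$. We have $(a-s)_+\le a$, and $1-(a-s)_+\le(1-a)(1+2s)$ because $1-a\ge1/2$. Comparing term by term gives $\Psi_{B,d}((a-s)_+)\le\Psi_{B,d}(a)(1+2s)^B$. The minimality of $B$ follows from the equality case. For the second part, when the polytope contains $\theta$, every closed halfspace with $\theta$ on its boundary contains a vertex. So the random vertex falls in any given such halfspace with probability at least $(1-\gamma)/M$.\qed

\paragraph{Corollary~\ref{cor:batches}.}
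A binomial variable with mean $\mu$ has a median between $\lfloor\mu\rfloor$ and $\lceil\mu\rceil$ \citep{kaas1980}. If $Ba\le d-1$, it follows that $\PP(\Bin(B,a)\le d-1)\ge1/2$. The second term of $\Psi_{B,d}(a)$ is positive for $B\ge d$, and $\Psi_{B,d}(a)=1$ for $B<d$. Hence $\Psi_{B,d}(a)>1/2$, which gives the lower bound.

For the upper bounds, let $\mu=(B-1)a\ge d$. By \eqref{eq:gap}, $\Psi_{B,d}(a)\le\PP(\Bin(B-1,a)\le d-1)$. This is at most $1/2$ by the fact about medians, and at most $\exp\{-(\mu-d)^2/(2\mu)\}$ by Chernoff's inequality. The latter is at most $\gamma$ once $\mu\ge d+\sqrt{2dL}+2L$.

Finally, Theorem~\ref{thm:main} gives $\PP(N>B)\le\Psi_{B,d}(a)$ for all $B\ge1$, with equality for a single distribution that does not depend on $B$. Sum over $B$, using the negative binomial identities
\[
\sum_{B\ge0}\PP\big(\Bin(B,a)\le d-1\big)=\frac da,\qquad\sum_{B\ge d}\binom{B-1}{d-1}a^B=\Big(\frac a{1-a}\Big)^d .
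\]
This gives the bound on $\mathbb EN$ and the case of equality.\qed

\section{Summary and Conclusions}
We determined the worst-case coverage of the convex hull of independent estimators as a function of their directional median biases. In every dimension, the least favourable estimator is symmetric with probability $1-2\Delta$ and errs in one fixed direction otherwise. The result calibrates the convex hull version of the HulC exactly, for batches that need not resemble one another. It also shows that the scalar bound \eqref{eq:scalar}, Wendel's value, Wagner's inequality and the colourful simplicial depth theorem are cases of one formula.

The theorem concerns coverage and says nothing about volume. It also shows that the convex hull needs about $d/(1/2-\Delta)$ batches in the worst case, so rectangular hulls remain useful when $d$ is large relative to the sample size. With many batches it is natural to trim the hull to a region of larger empirical Tukey depth. The exact worst-case coverage of these trimmed regions does not follow from our argument and remains open.

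\end{document}
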